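\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large Self-Normalized Moderate Deviations for General Degenerate {\it U}-Statistics}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study degenerate $U$-statistics of order $2$ whose kernels need not be positive, square integrable or given by a series. The statistic is normalized by the larger of the spectral norm and the maximal absolute row sum of the kernel matrix. We assume that the rows of this matrix are asymptotically negligible, which for the kernel $xy$ means attraction to a normal law. For all $x_n\to\infty$ with $x_n=o(\sqrt n)$, the moderate deviations at level $x_n^2$ are then those of a Gaussian chaos, and we give a necessary and sufficient condition for the rate to be $x_n^2/2$. The condition holds for every nonzero square integrable kernel, and also whenever $x_n^2\ge c\log n$. This threshold is optimal. For the statistic of Ge, Sang and Shao, we weaken their tail condition, remove their orthogonality condition and find the exact rate.
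\end{abstract}

\noindent Keywords: moderate deviation, degenerate {\it U}-statistics, self-normalization, Gaussian chaos, deletion method

\noindent \textit{MSC 2020 subject classification}: 60F10, 60E15, 62E20

\section{Introduction and main results}

A self-normalized sum often has Gaussian tail behavior when the sum itself does not. Let $X,Y,X_1,X_2,\dots$ be i.i.d.\ with law $\mu$. Throughout,
\[
x_n\to\infty,\qquad x_n=o(\sqrt n),\qquad k_n=[n/x_n^2].
\]
Suppose first that $X$ is real, centered and in the domain of attraction of a normal law (DAN), and put $S_n=\sum_{i\le n}X_i$ and $V_n^2=\sum_{i\le n}X_i^2$. Griffin and Kuelbs \cite{GK} proved the law of the iterated logarithm (LIL) for $S_n/V_n$, and Shao \cite{S97} proved that
\[
\lim_{n\to\infty}x_n^{-2}\log P(S_n/V_n\ge x_n)=-1/2 .
\]
See \cite{DS} for random vectors, and \cite{S99,JSW,SZ} for Cram\'er type refinements under stronger moment conditions.

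Now let $X$ take values in any measurable space. Let $h$ be a symmetric kernel with $E|h(X,Y)|<\infty$ and $Eh(x,Y)=0$ for almost all $x$, and write
\[
Q_n=n(n-1)U_n=\sum_{1\le i\ne j\le n}h(X_i,X_j).
\]
Without self-normalization, moderate deviations for $Q_n$ are known under conditions of exponential moment type \cite{ES}, and with relative error for a class of bounded kernels \cite{DHS}. The LIL was characterized in \cite{GKLZ}. Recent approximations by Gaussian chaos, almost sure and in distribution, are given in \cite{CHL,CH}.

The closest earlier result is due to Ge, Sang and Shao \cite{GSS}. They consider
\begin{equation}\label{series}
h(x,y)=\sum_{l\ge1}\lambda_lg_l(x)g_l(y),\qquad \lambda_l\ge0,\quad Eg_l(X)=0,\quad g_l(X)\in\mathrm{DAN},
\end{equation}
where $F(x):=\sum_l\lambda_lg_l^2(x)$ is finite and not almost surely zero. Their statistic is
\[
W_n=\frac{Q_n}{\max_l\lambda_lV_{n,l}^2},\qquad V_{n,l}^2=\sum_{i\le n}g_l^2(X_i).
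\]
Put $\bar g_l=g_lI(|g_l|\le z_{n,l})$, where their truncation levels $z_{n,l}\to\infty$ satisfy $nE\bar g_l^2=x_n^2z_{n,l}^2$. They show that $\log P(W_n\ge x_n^2)\sim-x_n^2/2$ if
\begin{gather}
\lim_{m\to\infty}\ \sup_x\ F(x)^{-1}\sum_{l>m}\lambda_lg_l^2(x)=0,\label{a1}\\
E\bar g_l\bar g_j=o\big((E\bar g_l^2\,E\bar g_j^2)^{1/2}\big)\quad\text{for }l\ne j.\label{a2}
\end{gather}
Condition \eqref{a1} is uniform in $x$, and it can fail even for bounded kernels. Remark \ref{rW} shows that it cannot be replaced by $\sum\lambda_l<\infty$ as long as the denominator of $W_n$ is kept.

The purpose of this paper is to treat general kernels, using a denominator that does not depend on a representation of $h$. Let $H_n=(h(X_i,X_j)I(i\ne j))_{i,j\le n}$. For a symmetric matrix $H$, let $\|H\|$ and $\|H\|_F$ be the spectral and Frobenius norms, and let
\[
M(H)=\max_i\Big(\sum_jH_{ij}^2\Big)^{1/2},\qquad R(H)=\max_i\Big|\sum_jH_{ij}\Big|.
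\]
With $0/0=0$, define
\[
T_n=\frac{Q_n}{\max\{\|H_n\|,R(H_n)\}},\qquad r_n=\frac{\|H_n\|_F^2}{\|H_n\|^2}.
\]
Our assumption is
\begin{equation}\label{N}
P\big(M(H_n)\ge\eta\|H_n\|\big)\to0\quad\text{for every }\eta>0.
\end{equation}
To see its meaning, take $h(x,y)=xy$. If $H_n\neq0$, then $M(H_n)/\|H_n\|$ lies between $1/2$ and $\sqrt2$ times $\max_i|X_i|/V_n$. By O'Brien \cite{OB}, \eqref{N} is therefore equivalent to $X\in\mathrm{DAN}$.

\begin{theorem}\label{main}
Assume \eqref{N}. Then
\begin{equation}\label{mdp}
\lim_{n\to\infty}x_n^{-2}\log P(|T_n|\ge ax_n^2)=-a/2\quad\text{for all }a>0
\end{equation}
if and only if $r_{k_n}/x_n^2\to0$ in probability. In particular:
\begin{enumerate}
\item \eqref{mdp} holds whenever $\liminf x_n^2/\log n>0$;
\item \eqref{mdp} holds for all sequences $\{x_n\}$ if and only if $\{r_n\}$ is tight.
\end{enumerate}
If $h$ is nonnegative definite, the same statements hold with $T_n$ in place of $|T_n|$.
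\end{theorem}

\begin{corollary}\label{cor}
If $0<Eh^2(X,Y)<\infty$, then \eqref{mdp} holds for all $\{x_n\}$. If moreover the integral operator with kernel $h$ has norm $\|h\|_\op$ and largest eigenvalue $\lambda^+>0$, then
\[
\lim_{n\to\infty}x_n^{-2}\log P(T_n\ge x_n^2)=-\|h\|_\op/(2\lambda^+).
\]
\end{corollary}

Theorem \ref{main} follows from a comparison that needs no condition on $r_n$. Write $P_n\preceq P_n'$ if, for all $\eta,K>0$, we have $P_n\le e^{\eta x_n^2}P'_n+e^{-Kx_n^2}$ for large $n$. Let $\alpha_{k,l}$, $l\ge1$, be the eigenvalues of the truncated kernel $u_k$ constructed in Proposition \ref{trunc}. They do not depend on $\{x_n\}$. With $\gamma_l$ i.i.d.\ standard normal, put
\[
\Gamma_k=\sum_l\alpha_{k,l}(\gamma_l^2-1),\qquad\rho_k=\sum_l\alpha_{k,l}^2 .
\]

\begin{theorem}\label{comp}
Assume \eqref{N}. As $k\to\infty$, we have $\max_l|\alpha_{k,l}|\to1$, $\rho_k=o(\log k)$, and $r_k/\rho_k\to1$ in probability. For $0<\eps<a$,
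\[
P\big(\Gamma_{k_n}\ge(a+\eps)x_n^2\big)\preceq P(T_n\ge ax_n^2)\preceq P\big(\Gamma_{k_n}\ge(a-\eps)x_n^2\big).
\]
The same holds for $-T_n$ and $-\Gamma_{k_n}$.
\end{theorem}

We next return to $W_n$. Let $\Sigma(t)$ be the matrix with entries $\sqrt{\lambda_l\lambda_j}\,Eg_lg_jI(F\le t)$, and put
\[
\tau(t)=EFI(F\le t),\qquad \kappa(t)=\frac{\|\Sigma(t)\|}{\max_l\Sigma_{ll}(t)},\qquad t_n=\sup\{t:n\tau(t)\ge x_n^2t\}.
\]

\begin{theorem}\label{thW}
Let $h$ be as in \eqref{series}. Suppose that, for some $m$ and $C_0$,
\begin{equation}\label{weak}
F(x)\le C_0\sum_{l\le m}\lambda_lg_l^2(x)\quad\text{for all }x.
\end{equation}
Then $1\le\kappa(t_n)\le C_0m$ and
\[
\log P(W_n\ge x_n^2)\sim-\frac{x_n^2}{2\kappa(t_n)}.
\]
Also, \eqref{N} holds and $\{r_n\}$ is tight. Conditions \eqref{a1} and \eqref{a2} imply \eqref{weak} and $\kappa(t_n)\to1$.
\end{theorem}

Thus Theorem \ref{thW} contains Theorem 1.1 of \cite{GSS}, and Theorem \ref{main} covers all of their kernels. We do not claim that \eqref{N} is necessary for \eqref{mdp}, and we do not treat relative errors or the LIL.

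\begin{remark}\label{rW}
For any $\{x_n\}$, the conclusion of \cite{GSS} can fail for bounded orthonormal $g_l$ with $\sum\lambda_l<\infty$. Choose $n_i$ increasing with $p_i=x_{n_i}^2\ge2^i$, and powers of two $d_i\in[2p_i,4p_i)$. Divide the coordinates of $\ell^2$ into a single coordinate $e_0$ and blocks of sizes $d_i$. In block $i$, take an orthonormal basis with entries $\pm d_i^{-1/2}$. With probability $1/(8p_i^2n_i)$, let $X$ be $\pm(8p_in_i)^{1/2}$ times a uniformly chosen vector of this basis. Otherwise let $X=\pm e_0$. All signs are fair.

The covariance of $X$ is diagonal, with trace at most $2$. So $h(x,y)=\langle x,y\rangle$ has the stated form and satisfies \eqref{a2}. Let $n=n_i$. With probability at least $cp_i^{-5}$, exactly two observations lie in block $i$, they are equal, and the others satisfy $\sum\|X_j\|^2\le8n$. Then $Q_n\ge16p_in-8n$ and $\max_l\lambda_lV_{n,l}^2\le8n$. Hence $P(W_n\ge x_n^2)\ge cx_n^{-10}$.
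\end{remark}

\begin{remark}
The term $R(H_n)$ cannot be omitted, even in Corollary \ref{cor}. On $[0,1]$, take disjoint sets $A_i,B_i$, $i\ge1$, of measures $2^{-i-2}$ and $2^{-5i}$. Let $g_i=1-2^{i+2}I_{A_i}$, and let $f_i$ be $\pm1$ on the two halves of $B_i$ and zero elsewhere. Then $h=\sum_i2^i(f_i\otimes g_i+g_i\otimes f_i)$ is degenerate and square integrable.

Let $n=2^i$ and condition on $X_1\in B_i$. With probability at least $2/3$, no other observation lies in $A_i\cup B_i$. The $i$th term then fills the first row and column of $H_n$ with one constant $\pm n$. The remaining terms contribute $O(n)$ in $L^2$ to both $Q_n$ and $\|H_n\|_F$. Hence $P(|Q_n|\ge\sqrt n\|H_n\|)\ge n^{-5}/2$ for large $i$.
\end{remark}

\begin{remark}
If $x_n^2=o(\log n)$, then \eqref{mdp} fails for some kernel satisfying \eqref{N}. Let $F\ge0$ have density $\omega(t)/t^2$ for large $t$ and its remaining mass at $0$. Here $\omega\downarrow0$ so slowly that $\tau(\sqrt n)\ge x_n^2$ eventually, where $\tau(t)=EFI(F\le t)$. Cut $[0,\infty)$ into consecutive intervals $\Delta_l$ with $EFI(F\in\Delta_l)=1$. Put $\lambda_l=1$ and $g_l=\pm\sqrt FI(F\in\Delta_l)$, with an independent fair sign.

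The nonzero eigenvalues of the Gram matrix $G=(h(X_i,X_j))_{i,j\le n}$ are the $V_{n,l}^2$. Since $nP(F>n)\to0$ and $EF^2I(F\le n)=o(n)$, we have $\|G-H_n\|=o_P(n)$ and
\[
\sum_l\big(V_{n,l}^2-nEg_l^2I(F\le n)\big)^2=o_P(n^2).
\]
So $\|H_n\|/n\to1$ in probability, and $M(H_n)^2\le\|G\|\max_iG_{ii}=o_P(n^2)$. This gives \eqref{N}, while $r_n\ge(1-o_P(1))[\tau(n)]$. Now apply Theorem \ref{main}.
\end{remark}

\section{Proofs}

Write $p=x_n^2$ and $k=k_n$, so that $kp\le n$ and $kp\sim n$. A sequence $P_n$ is \emph{negligible} if $P_n\preceq0$, and a sequence of events is negligible if its probabilities are. We write $\zeta_n=o_*(c_n)$ if $\{|\zeta_n|>\eps c_n\}$ is negligible for every $\eps>0$.

For a symmetric kernel $g$ and an index set $I$, let $H_I(g)=(g(X_i,X_j)I(i\neq j))_{i,j\in I}$, and let $Q_I(g)$ be the sum of its entries. The subscript $N$ stands for $I=\{1,\dots,N\}$. Put $q_g(x)=Eg^2(x,Y)$. If $I\subset I'$ and $J=I'\setminus I$, then $Q_{I'}(g)-Q_I(g)$ is twice the sum of the rows indexed by $J$, minus $Q_J(g)$. Hence
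\begin{equation}\label{del}
|Q_{I'}(g)-Q_I(g)|\le3|J|\max\{\|H_{I'}(g)\|,R(H_{I'}(g))\}.
\end{equation}

We use two results of Talagrand type. First, for a product measure and a set $\mathcal A$, the convex distance $d(\omega)=\sup_{\|c\|_2\le1}\inf_{\omega'\in\mathcal A}\sum_ic_iI(\omega_i\ne\omega'_i)$ satisfies $P(\mathcal A)P(d\ge s)\le e^{-s^2/4}$ \cite{Tal}. Second, let $Z$ be a sum of independent centered vectors of norm at most $\beta$ in a separable Banach space, and let $\sigma^2=\sup_{\|f\|\le1}Ef(Z)^2$ over the dual ball. Then \cite[Proposition 3.1]{GLZ}
\begin{equation}\label{mom}
(E\|Z\|^s)^{1/s}\le C(E\|Z\|+\sqrt s\,\sigma+s\beta),\qquad s\ge1.
\end{equation}
For centered Gaussian $Z$, this holds without the last term, by Gaussian concentration.

\subsection{Four lemmas}

The first lemma adapts an argument of Alon, Krivelevich and Vu \cite{AKV}.

\begin{lemma}\label{conc}
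Let $H=H_N(g)$. For $t,\eta>0$ and $0<\eps<1$,
\[
P\big(\|H\|\le(1-\eps)t\big)\,P\big(\|H\|\ge t,\ M(H)\le\eta\|H\|\big)\le\exp\{-\eps^2/(36\eta^2)\}.
\]
\end{lemma}

\begin{proof}
Take a sample in the second event and a unit eigenvector $v$ with eigenvalue $\pm\|H\|$. Then $|v_i|\le M(H)/\|H\|\le\eta$, so $c_i=v_i^2/\eta$ satisfies $\|c\|_2\le1$. Suppose that a sample in the first event differs from it on a set $J$, and put $\beta=\sum_{i\in J}v_i^2$. Let $v_J$ be the part of $v$ supported on $J$. Testing the matrix of that sample on $v-v_J$ gives
\[
(1-\eps)t\ge|(v-v_J)^TH(v-v_J)|\ge(1-3\beta)\|H\|.
\]
Thus $\beta\ge\eps/3$, and the convex distance to the first event is at least $\eps/(3\eta)$.
\end{proof}

The next lemma is a quantitative form, for the norm only, of the spectral convergence studied in \cite{KG}.

\begin{lemma}\label{lln}
If $g$ is bounded and $N\ge2$, then the $L^2$ norm of $\|H_N(g)\|^2-N(N-2)\|g\|_\op^2$ is at most $2(N^3Eq_g^2)^{1/2}+(N^2Eg^4)^{1/2}$.
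\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the vectors $\zeta_i=g(X_i,\cdot)\in L^2$. Computing the variance of each entry of $H_N(g)^2$ given $X_i,X_j$, we get
\[
E\|H_N(g)^2-(N-2)G\|_F^2\le N^3Eq_g^2+N^2Eg^4.
\]
Also $\|G\|=\|\sum_i\zeta_i\otimes\zeta_i\|$. The mean of this sum has norm $N\|g\|_\op^2$, and its variance in Hilbert--Schmidt norm is at most $NEq_g^2$.
\end{proof}

The third lemma is a randomized, weighted version of the deletion method of R\"odl and Ruci\'nski \cite{RR}; see also \cite{JR}. It controls the law of the remaining sample, which lets us use it for both bounds.

\begin{lemma}\label{clean}
Let $w\ge0$ be a symmetric kernel with $\bar w=N^2Ew<\infty$. On an enlarged probability space there is a random set $I\subset\{1,\dots,N\}$, with $N-|I|$ even and $R(H_I(w))\le1$, such that for all $s$ and all measurable sets $\mathcal E$,
\begin{equation}\label{cl}
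P\big(|I|=N-2s,\ (X_i)_{i\in I}\in\mathcal E\big)\le\frac{\bar w^s}{s!}E\big[e^{-Q_{N-2s}(w)};\ (X_i)_{i\le N-2s}\in\mathcal E\big].
\end{equation}
\end{lemma}

\begin{proof}
Write $w_{ij}=w(X_i,X_j)$, and visit $i=1,\dots,N$ in turn. If $i$ is still present, let $c_i$ be the sum of $w_{ij}$ over the other present indices $j$. Remove the pair $(i,j)$ with probability $w_{ij}/\max(1,c_i)$, and remove nothing with the remaining probability $(1-c_i)_+$. Let $I$ be the set left at the end. For $i\in I$ we have $\sum_{j\in I\setminus\{i\}}w_{ij}\le c_i<1$.

The set $\mathcal M$ of removed ordered pairs determines the whole run. Given the sample, a particular $\mathcal M$ therefore has probability at most
\[
\prod_{(i,j)\in\mathcal M}w_{ij}\prod_{i\in I}e^{-c_i}\le e^{-Q_I(w)}\prod_{(i,j)\in\mathcal M}w_{ij}.
\]
There are at most $N^{2s}/s!$ sets of $s$ disjoint ordered pairs. For each of them, the factors $w_{ij}$ and the vector $(X_i)_{i\in I}$ are independent. Summing gives \eqref{cl}.
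\end{proof}

\begin{lemma}\label{gauss}
Let $\Gamma=\sum_l\alpha_l(\gamma_l^2-1)$ depend on $n$, with $\max_l|\alpha_l|\to1$, and put $\rho=\sum\alpha_l^2$.
\begin{enumerate}
\item If $\rho=o(p)$ and $\max_l(\alpha_l)_+\to\alpha^+$, then $p^{-1}\log P(\Gamma\ge ap)\to-a/(2\alpha^+)$ for $a>0$. The limit is $-\infty$ if $\alpha^+=0$.
\item If $\rho\ge cp$ and $0<a<c/8$, then $\liminf p^{-1}\log P(\Gamma\ge ap)\ge-4a^2/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $0<t<1/(2\alpha^+)$,
\[
\log Ee^{t\Gamma}=\sum_l\big\{-\tfrac12\log(1-2t\alpha_l)-t\alpha_l\big\}=O(\rho).
\]
This gives the upper bound in part 1. For the lower bound, use the term with the largest $\alpha_l$. The rest is independent of it and is $o_P(p)$.

For part 2, tilt the law by $e^{t\Gamma}$ with $t=\max(ap/\rho,6/\sqrt\rho)$, which is eventually at most $1/8$. The tilted mean $\sum2t\alpha_l^2/(1-2t\alpha_l)$ lies in $[\frac32t\rho,3t\rho]$, and the tilted variance is at most $\frac92\rho$. So $t\rho\le\Gamma\le4t\rho$ with tilted probability at least $1/2$. Since $Ee^{t\Gamma}\ge1$, we get $P(\Gamma\ge ap)\ge\frac12e^{-4t^2\rho}$. Finally $t^2\rho\le a^2p/c+36$.
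\end{proof}

\subsection{Truncation of the kernel}

In this subsection $k$ is a free parameter. Rows and entries are truncated separately, as in \cite{GKLZ}.

\begin{proposition}\label{trunc}
Assume \eqref{N}. For large $k$ there are $\ell_k>0$, a set $A_k$, and a decomposition
\[
h(x,y)/\ell_k=u_k(x,y)+f_k(x)+f_k(y)+v_k(x,y),\qquad x,y\in A_k,
\]
where $u_k$ is symmetric and degenerate for $\nu_k=\mu(\cdot\mid A_k)$. Dropping the index $k$, integrating with respect to $\nu_k$, and writing $q=q_u$, we have
\begin{gather}
\|u\|_\op\to1,\quad\|u\|_\infty+\|q\|_\infty+\iint|u|^3=o(k),\quad\int q^{3/2}=o(k^{1/2}),\label{B}\\
\mu(A^c)+\Big|\int f\Big|+\int f^2+\iint|v|=o(1/k),\quad\|f\|_\infty\to0.\label{C}
\end{gather}
Moreover $\rho_k=\iint u^2=o(\log k)$, and $r_k/\rho_k\to1$ in probability.
\end{proposition}

\begin{proof}
\emph{Step 1: nested truncations.} Let $\Lambda_n$ be a median of $\|H_n\|$. By \eqref{N}, it is positive for large $n$. Apply Lemma \ref{conc} with $t=\Lambda_n$ and with $t=\Lambda_n/(1-\eps)$, and let $\eta\to0$. This gives $\|H_n\|/\Lambda_n\to1$ in probability, and hence $M(H_n)=o_P(\Lambda_n)$.

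In the rest of this proof, $i$ and $j$ range over large powers of two. Put $L_j=\max_{n\le j}\Lambda_n/n$. Choose $b_j\uparrow\infty$ with $b_j=o(jL_j)$ and $P(M(H_j)>b_j)\to0$. Define
\[
\Omega_j^0=\{x:jE\min(h^2(x,Y),b_j^2)\le16b_j^2\},\qquad\Omega_j=\bigcap_{i\ge j}\Omega_i^0,
\]
and $B_j=\{(x,y)\in\Omega_j^2:|h(x,y)|\le b_j\}$.

If $x\notin\Omega_j^0$, then $\sum_{s\le j/2}\min(h^2(x,X_s),b_j^2)>b_j^2$ with probability at least $1/2$, by Chebyshev's inequality. Taking $x$ from the second half of the sample gives $1-\mu(\Omega_j^0)^{j/2}\le2P(M(H_j)>b_j)$. Therefore $\mu(\Omega_j^c)=o(1/j)$.

For $x\in\Omega_j$ we have $P(|h(x,Y)|>b_j)\le16/j$. Let $\mathcal N$ count the unordered pairs from $X_1,\dots,X_j$ that lie in $\Omega_j^2\setminus B_j$. Then $E\mathcal N^2\le(E\mathcal N)^2+33E\mathcal N$, while $P(\mathcal N>0)\to0$. By the Cauchy--Schwarz inequality $E\mathcal N\to0$, that is,
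\[
\pi_j:=P\big((X,Y)\in\Omega_j^2\setminus B_j\big)=o(j^{-2}).
\]

Put $h_j=hI_{B_j}$ and $d_j=h_{2j}-h_j$. The sets $B_j$ increase to a set of full measure, and $H_j=H_j(h_j)$ with probability tending to one. Also $\|q_{h_j}\|_\infty\le16b_j^2/j$. Consequently
\[
Ed_j^2\le b_{2j}^2\pi_j+2\mu(\Omega_j^c)\|q_{h_{2j}}\|_\infty=o(L_{2j}^2).
\]
It follows that $E|d_j|^3=o(jL_{2j}^3)$ and $\|q_{d_j}\|_{3/2}=o(j^{1/3}L_{2j}^2)$. The $d_j$ have disjoint supports, so summing over the scales below $j$ gives
\begin{equation}\label{third}
Eh_j^2=o(L_j^2\log j),\qquad E|h_j|^3=o(jL_j^3),\qquad Eq_{h_j}^{3/2}=o(j^{1/2}L_j^3).
\end{equation}
In particular,
\begin{equation}\label{fourth}
j^3Eq_{h_j}^2+j^2Eh_j^4=o(j^4L_j^4).
\end{equation}

\emph{Step 2: the operator norm.} Let $\sigma_j=\|h_j\|_\op$. By Lemma \ref{lln} and \eqref{fourth},
\begin{equation}\label{med}
\Lambda_n/n=\sigma_j+o(L_j)\quad\text{uniformly for }j/2\le n\le j.
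\end{equation}
Comparing $n$ with $j/2$ gives $L_j\le L_{j/2}+o(L_j)$. Thus $L_{2j}/L_j\to1$, and so
\begin{equation}\label{L1}
E|h|I_{\Omega_j^2\setminus B_j}\le\sum_{i\ge j}b_{2i}\pi_i=o(L_j/j).
\end{equation}

We claim that $\sigma_j$ and $L_j$ have the same order. By \eqref{med}, $\sigma_j=O(L_j)$. Since $h_j\to h\ne0$ in $L^1$, testing on a fixed bounded function gives $\liminf\sigma_j>0$. This proves the claim if $L_j$ is bounded.

Otherwise let $i\le j$ be the smallest scale with $L_i=L_j$. Then $i\to\infty$, and $\sigma_i\sim L_i$ by \eqref{med}. A unit eigenfunction $\phi$ of $h_i$ with eigenvalue $\pm\sigma_i$ vanishes outside $\Omega_i$ and satisfies $\|\phi\|_\infty^2\le\|q_{h_i}\|_\infty/\sigma_i^2=o(i)$. Testing $h_j$ on $\phi$ and using \eqref{L1} at scale $i$, we get $\sigma_j\ge\sigma_i-o(L_i)$. The claim follows.

\emph{Step 3: centering.} Let $\psi(x)=Eh_j(x,Y)$, which vanishes outside $\Omega_j$. By degeneracy, $\psi(x)=-\sum_{i\ge j}Ed_i(x,Y)$ for almost all $x\in\Omega_j$. For such $x$, the support of $d_i(x,\cdot)$ has measure at most $17/i$. Therefore
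\[
\|\psi\|_2\le\sum_{i\ge j}(17/i)^{1/2}\|d_i\|_2=o(L_jj^{-1/2}).
\]
Degeneracy also gives $EhI_{\Omega_j\times\Omega_j}=EhI_{\Omega_j^c\times\Omega_j^c}$. By the Cauchy--Schwarz inequality, this is bounded in absolute value by
\[
\sum_{i\ge j}\|d_i\|_2\big(\pi_i+2\mu(\Omega_i^c)\mu(\Omega_j^c)\big)^{1/2}=o(L_j/j).
\]
Together with \eqref{L1}, this gives $E\psi=o(L_j/j)$.

For $j/2<k\le j$, put $\ell=\sigma_j$ and $A=\{x\in\Omega_j:|\psi(x)|\le\delta_jL_j\}$. Here $\delta_j\to0$ so slowly that $\mu(A^c)=o(1/j)$, which Chebyshev's inequality allows. Let
\[
\psi_*(x)=\int h_j(x,y)\,\nu(dy)=\frac{\psi(x)-Eh_j(x,Y)I_{A^c}(Y)}{\mu(A)},\qquad\theta=\int\psi_*\,d\nu .
\]
The subtracted function is bounded by $(\|q_{h_j}\|_\infty\,\mu(A^c))^{1/2}=o(L_j)$. Its $L^2$ norm is at most $\sigma_j\mu(A^c)^{1/2}=o(L_jj^{-1/2})$. Also
\[
\mu(A)^2\theta=E\psi-2E\psi I_{A^c}+Eh_jI_{A^c\times A^c}=o(L_j/j).
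\]
Define $f=(\psi_*-\theta/2)/\ell$, $u(x,y)=h_j(x,y)/\ell-f(x)-f(y)$ and $v=(h-h_j)/\ell$. Then $u$ is degenerate, and \eqref{C} holds by the last estimates and \eqref{L1}.

Since $\mu(A^c)\|q_{h_j}\|_\infty=o(\ell^2)$, extending $u$ by zero gives
\begin{equation}\label{L2}
\|u-h_j/\ell\|_{L^2(\mu\otimes\mu)}\to0.
\end{equation}
Now \eqref{B} and $\rho_k=o(\log k)$ follow from \eqref{third}, \eqref{L2} and $\|f\|_\infty\to0$. Finally, $\|H_k(h_j)\|_F^2$ has mean $k(k-1)Eh_j^2\sim k^2\ell^2\rho_k$ and, by \eqref{fourth}, variance $o(k^4\ell^4)$. Since $\Lambda_k\sim k\ell$, we get $r_k/\rho_k\to1$ in probability.
\end{proof}

\subsection{Estimation of the bounded part}

Again let $k=k_n$. The next proof uses Lindeberg's replacement method, applied to polynomial forms in \cite{Rot} and to degenerate $U$-statistics in \cite{CH}. Here the error of each replacement has to be multiplicative.

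\begin{proposition}\label{bdd}
For each $n$, let $X_i$ be i.i.d.\ with law $\nu$, and let $u$ be a symmetric $\nu$-degenerate kernel. Assume \eqref{B}. Let $\alpha_l$ be the eigenvalues of $u$, let $\Gamma=\sum\alpha_l(\gamma_l^2-1)$, and let $N\sim n$. Then
\begin{equation}\label{norms}
R(H_N(u))=o_*(n),\qquad\|H_N(u)\|=n+o_*(n),
\end{equation}
and for all $a,\eps>0$,
\begin{equation}\label{sand}
P(\Gamma\ge(a+\eps)p)\preceq P(Q_N(u)\ge anp)\preceq P(\Gamma\ge(a-\eps)p).
\end{equation}
\end{proposition}

Since the sequence $N$ is arbitrary, these statements are uniform for $|N-n|\le2p$.

\begin{proof}
Choose $\delta=\delta_n\to0$ with $\|u\|_\infty\le\delta k$ and $\|q\|_\infty\le\delta^2k$.

\emph{Step 1: rows and norm.} Let $Z(y)$ be a sum of at most $N$ independent terms, each either $u(X_i,y)$ or centered Gaussian with variance $q(y)$. Both types satisfy the bound on the moment generating function that underlies Bennett's inequality. Hence
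\[
P(|Z(y)|>\eps n)\le2\Big(\frac{2q(y)}{\eps\delta k}\Big)^{\eps p/(2\delta)}.
\]
The base is at most $2\delta/\eps$. Use this bound on all but a power $3/2$ of the base, and integrate that power with \eqref{B}. We find that
\begin{equation}\label{row}
n\int P(|Z(y)|>\eps n)\,\nu(dy)\quad\text{is negligible}.
\end{equation}
A union bound over the rows gives the first part of \eqref{norms}.

Similarly, Chernoff's bound gives
\[
P\Big(\sum_{i\le N}u^2(X_i,y)>\delta nk\Big)\le\Big(\frac{2eq(y)}{\delta k}\Big)^{p/\delta}.
\]
So $M(H_N(u))^2\le\delta n^2/p$ outside a negligible event. By Lemma \ref{lln}, $\|H_N(u)\|/n\to1$ in probability. Now apply Lemma \ref{conc} with $\eps<1/2$ and $\eta^2=4\delta/p$, first for $t=(1-\eps)n$ and then for $t=(1+2\eps)n$. This proves \eqref{norms}.

\emph{Step 2: mixed samples.} Write $u=\sum_l\alpha_l\phi_l\otimes\phi_l$ in $L^2$, with $\phi_l$ centered and orthonormal. Let $\gamma_{il}$ be independent standard normal variables, independent of the sample. For $0\le j\le N$, put $\Phi_{il}=\phi_l(X_i)$ if $i\le j$ and $\Phi_{il}=\gamma_{il}$ if $i>j$. Define
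\[
Q^{(j)}=\sum_{i\ne i'}\sum_l\alpha_l\Phi_{il}\Phi_{i'l},\qquad Z_j=\sum_{i\ne j}\sum_l\alpha_l\Phi_{il}\phi_l .
\]
Let $V_j$ be the part of $Q^{(j)}$ that does not involve the index $j$. Then $Q^{(j)}=V_j+2Z_j(X_j)$. Given the variables with index other than $j$, the difference $Q^{(j-1)}-V_j$ is centered Gaussian with variance $4\|Z_j\|_2^2$. So the two increments have the same first two conditional moments.

We estimate $\Theta_j=\|Z_j\|_{L^3(\nu)}/n$. By Rosenthal's inequality,
\[
E\|Z_j\|_3^3\le C\Big(N^{3/2}\int q^{3/2}+N\iint|u|^3\Big)=o(p^{3/2}k^2).
\]
Each non-Gaussian summand of $Z_j$ has $L^3$ norm at most $\delta k^{2/3}$. The operator $\mathcal K$ with kernel $u$ satisfies $\|\mathcal Kg\|_3^3\le\|\mathcal Kg\|_\infty\|\mathcal Kg\|_2^2\le2\delta k^{1/2}$ when $\|g\|_2=1$. By duality, the weak variance of $Z_j$ in $L^3$ is at most $N\|\mathcal K\|_{2\to3}^2=o(pk^{4/3})$. Apply \eqref{mom} with $s=3p$ to the Gaussian and non-Gaussian parts separately. This gives
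\begin{equation}\label{theta}
(E\Theta_j^{3p})^{1/p}=o(1/k)\quad\text{uniformly in }j.
\end{equation}

\emph{Step 3: replacement.} Fix a bounded function $\varphi$ with three bounded derivatives, and put $\Psi(t)=\exp\{p\varphi(t/p)\}$. With $C$ depending on $\varphi$, we have $e^{-Cp}\le\Psi\le e^{Cp}$ and $\Psi(t+s)\le\Psi(t)e^{C|s|}$, and the first three derivatives of $\Psi$ are bounded by $C\Psi$. The remainder in the second order Taylor expansion of $\Psi(t+s)$ is therefore bounded by each of
\[
C\Psi(t)|s|^3e^{C|s|}\qquad\text{and}\qquad C\Psi(t)|s|^3+e^{Cp}I(|s|>1).
\]
Use the first bound for the Gaussian increment when $2\Theta_j\le1$, and the second bound in the other cases. Since $\|Z_j\|_2\le\|Z_j\|_3$, we obtain
\begin{align*}
|E\Psi(Q^{(j)}/n)-E\Psi(Q^{(j-1)}/n)|\le{}&CE[\Psi(V_j/n)\Theta_j^3]\\
&+e^{Cp}\big\{P(2|Z_j(X_j)|>n)+P(2\Theta_j>1)\big\}.
\end{align*}
By \eqref{row} and \eqref{theta}, both probabilities are negligible even after multiplication by $k$. By H\"older's inequality, \eqref{theta} and $e^{-Cp}\le\Psi\le e^{Cp}$,
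\[
E[\Psi(V_j/n)\Theta_j^3]\le\|\Psi\|_\infty^{1/p}\big(E\Psi(V_j/n)\big)^{1-1/p}\,o(1/k)=o(1/k)\,E\Psi(V_j/n).
\]
Also $E\Psi(V_j/n)\le CE\Psi(Q^{(j)}/n)$, because $2|Z_j(X_j)|\le n$ outside a negligible event. Thus each replacement changes $\log E\Psi$ by $o(1/k)$, uniformly in $j$. Summing over $j$,
\begin{equation}\label{lap}
\log E\Psi(Q_N(u)/n)=\log E\Psi(Q^{(0)}/n)+o(p).
\end{equation}

Realizing $\gamma_l$ as $N^{-1/2}\sum_i\gamma_{il}$, we have $Q^{(0)}=N\Gamma-\sum_{i,l}\alpha_l(\gamma_{il}^2-1)$. Since $\sum\alpha_l^2\le\delta^2k$, the moment generating function of the last sum divided by $n$ tends to one at every fixed point. So that sum is $o_*(np)$. To get \eqref{sand}, apply \eqref{lap} to functions $\varphi$ that rise from $-K$ to $0$ over an interval of length $\eps/2$ just below or just above $a$, with $K$ arbitrarily large.
\end{proof}

\subsection{The upper bound of Theorem \ref{comp}}

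The assertions about $\alpha_{k,l}$ and $\rho_k$ are contained in Proposition \ref{trunc}. Use that proposition with $k=k_n$. Since $T_n$ is scale invariant, we may divide $h$ by $\ell_k$. Then $h=g+v$ on $A^2$, where $g(x,y)=u(x,y)+f(x)+f(y)$.

For a sample from $\nu$, the entries of $H_N(g)-H_N(u)$ are uniformly $o(1)$. By \eqref{C} and Bernstein's inequality,
\[
Q_N(g)-Q_N(u)=2(N-1)\sum_{i\le N}f(X_i)=o_*(np).
\]
Hence \eqref{norms} and \eqref{sand} also hold with $g$ in place of $u$.

By \eqref{C}, we can choose $\delta\to0$ so slowly that $w=|v|/(\delta n)$ satisfies $\bar w=o(p)$ in Lemma \ref{clean} for all $N\le2n$. The set $I$ of that lemma then satisfies
\begin{equation}\label{rem}
\|H_I(v)\|\le R(H_I(|v|))\le\delta n,\qquad N-|I|=o_*(p),\qquad Q_I(|v|)=o_*(np).
\end{equation}
Indeed, the first inequality is Schur's test. By \eqref{cl}, $P(N-|I|=2s)\le\bar w^s/s!$ and $P(Q_I(w)>\eps p/\delta)\le\exp(\bar w-\eps p/\delta)$, which give the last two statements.

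Now take the original sample from $\mu$, and let $I_0=\{i\le n:X_i\in A\}$. The number $n-|I_0|$ is binomial with mean $o(p)$, so it is $o_*(p)$. Given $I_0$, the variables $(X_i)_{i\in I_0}$ are i.i.d.\ with law $\nu$. Apply Lemma \ref{clean} to them to obtain $I\subset I_0$.

Fix a small $\eps>0$. By \eqref{cl}, \eqref{norms} and \eqref{rem}, outside a negligible event we have
\[
n-|I|\le\eps p,\qquad |Q_I(v)|\le\eps np,\qquad\|H_n\|\ge\|H_I(g)\|-\delta n\ge(1-\eps)n.
\]
If in addition $T_n\ge ap$, then \eqref{del} gives $Q_I(h)\ge(a-3\eps)(1-\eps)np$. Hence $Q_I(g)\ge a'np$ with $a'=(a-3\eps)(1-\eps)-\eps$. Using \eqref{cl} once more, and then \eqref{sand},
\[
P(T_n\ge ap)\preceq\max_{n-\eps p\le N\le n}P_\nu(Q_N(g)\ge a'np)\preceq P(\Gamma_k\ge(a'-\eps)p).
\]
Since $\eps$ is arbitrary, the upper bound follows.

\subsection{The lower bound of Theorem \ref{comp}}

Fix $0<\eps<1/10$, and put $a'=(1+2\eps)a+8\eps$ and $N=n+2[\eps p]$. Take a sample of size $N$ from $\nu$, and let $I$ be given by Lemma \ref{clean}, with $w$ as above. Let $\mathcal R$ be the event that
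\begin{gather*}
Q_N(g)\ge a'np,\qquad\|H_N(g)\|\le(1+\eps)n,\qquad R(H_N(g))\le\eps n,\\
|I|\ge n,\qquad Q_I(|v|)\le\eps np.
\end{gather*}
Every condition but the first fails only on a negligible event. So $P(\Gamma_k\ge(a'+\eps)p)\preceq P_\nu(\mathcal R)$.

On $\mathcal R$, let $I'$ consist of the first $n$ elements of $I$. Since $\|g\|_\infty=o(k)$, for large $n$ we have
\[
\|H_{I'}(h)\|\le(1+2\eps)n,\qquad R(H_{I'}(h))\le\eps n+2\eps p\|g\|_\infty+\delta n\le n.
\]
By \eqref{del} applied to $g$, also $Q_{I'}(h)\ge(a'-8\eps)np$. Thus the statistic $T_n$ computed from $(X_i)_{i\in I'}$ is at least $ap$. Summing \eqref{cl} over $s$ gives
\[
P_\nu(\mathcal R)\le e^{\bar w}P_\nu(T_n\ge ap)\le e^{\bar w}\mu(A)^{-n}P(T_n\ge ap)=e^{o(p)}P(T_n\ge ap).
\]
Since $\eps$ is arbitrary, the lower bound follows. Replacing $h$ by $-h$ gives the statements for $-T_n$. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

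By Theorem \ref{comp}, $r_{k_n}/p\to0$ in probability if and only if $\rho_{k_n}=o(p)$. Suppose that this holds. Along any subsequence, we may assume that the largest positive parts of $\alpha_{k,l}$ and of $-\alpha_{k,l}$ converge. The larger limit is $1$, so Theorem \ref{comp} and Lemma \ref{gauss}(1) give \eqref{mdp}.

Otherwise $\rho_{k_n}\ge cp$ along a subsequence. For $0<a<c/8$, Theorem \ref{comp} and Lemma \ref{gauss}(2) then give
\[
\limsup p^{-1}\log P(T_n\ge ap)\ge-4a^2/c>-a/2,
\]
so \eqref{mdp} fails.

Statement 1 follows from $\rho_k=o(\log k)$. For statement 2, note that $\{r_k\}$ is tight if and only if $\{\rho_k\}$ is bounded. If $\rho_k\to\infty$ along a sequence of values of $k$, choose $x_n^2=[\rho_k]$ at $n=k[\rho_k]$ along a sparse subsequence. Then $k_n=k$, and the criterion fails.

Finally, let $h$ be nonnegative definite, so that $E\phi(X)h(X,Y)\phi(Y)\ge0$ for bounded $\phi$. Suppose that $u_k$ has an eigenvalue below $-c<0$. Its unit eigenfunction $\phi$ is centered, with $\|\phi\|_\infty^2\le\|q\|_\infty/c^2=o(k)$. By \eqref{C},
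\[
\ell_k^{-1}\iint\phi(x)h(x,y)\phi(y)\,\nu(dx)\nu(dy)\le-c+o(1),
\]
which is impossible for large $k$. So $\max_l\alpha_{k,l}\to1$, and the arguments above apply to the upper tail alone. This proves Theorem \ref{main}.

For the corollary, split $h=h'+h''$, with $h'$ bounded and $h''$ small in $L^2$. Lemma \ref{lln} gives $\|H_n(h')\|/n\to\|h'\|_\op$ in probability. Also $M(H_n(h'))=O(\sqrt n)$ and $E\|H_n(h'')\|_F^2\le n^2\|h''\|_2^2$. Hence $\|H_n\|/n\to\|h\|_\op>0$ in probability and $M(H_n)=o_P(n)$, which gives \eqref{N}. By \eqref{L2}, $u_k\to h/\|h\|_\op$ in $L^2$. So $\rho_k$ is bounded and $\max_l\alpha_{k,l}\to\lambda^+/\|h\|_\op$. Apply Theorems \ref{main} and \ref{comp} and Lemma \ref{gauss}(1). \qed

\section{Proof of Theorem \ref{thW}}

Let $\xi(x)=(\sqrt{\lambda_l}g_l(x))_{l\ge1}\in\ell^2$, so that $h(x,y)=\langle\xi(x),\xi(y)\rangle$ and $F=\|\xi\|^2$. Put $D_n=\max_l\lambda_lV_{n,l}^2$ and $C_1=C_0m$. By \eqref{weak},
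\begin{equation}\label{tr}
\sum_{i\le n}F(X_i)\le C_1D_n,\qquad\|\Sigma(t)\|\le\tau(t)\le C_1\max_l\Sigma_{ll}(t).
\end{equation}
In particular $1\le\kappa(t)\le C_1$. Since each $g_l(X)$ is in DAN,
\[
tP(F>t)\le t\sum_{l\le m}P(\xi_l^2>t/C_1)=o\big(E\min(F,t)\big).
\]
So $tP(F>t)=o(\tau(t))$. By the standard theory \cite{BGT}, $\tau$ is slowly varying and $E\sqrt FI(F>t)=o(\tau(t)/\sqrt t)$. Thus $E\|\xi\|<\infty$, $E\xi=0$, $t_n\to\infty$ and $n\tau(t_n)=pt_n$.

\emph{The truncated sum.} Write $t=t_n$ and $\kappa=\kappa(t_n)$. Passing to a subsequence, we may assume that $\kappa$ converges. Choose $t'=o(t)$ with $P(F>t')=o(1/k)$. Let $\nu=\mu(\cdot\mid F\le t')$ and $\eta=\xi/\|\Sigma(t)\|^{1/2}$. Since $t$ has the order of $k\|\Sigma(t)\|$, under $\nu$ we have
\[
\|\eta\|^2=o(k)\ \text{uniformly},\qquad\|E_\nu\eta\|=o(k^{-1/2}),\qquad E_\nu\|\eta\|^2=O(1).
\]
Moreover $E_\nu\,\eta\otimes\eta-\Sigma(t)/\|\Sigma(t)\|\to0$ in trace norm, because $\tau(t)-\tau(t')\le tP(F>t')=o(\tau(t))$.

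Let $N\sim n$, and take a sample from $\nu$. Apply \eqref{mom} with $s=p$ to the centered versions of the vectors $(\eta_l^2(X_i))_l\in\ell^2$. They have norm $o(k)$, and their sum has second moment $o(nk)$. This gives
\begin{equation}\label{den}
\max_l\sum_{i\le N}\eta_l^2(X_i)=n/\kappa+o_*(n).
\end{equation}
The kernel $u(x,y)=\langle\eta(x)-E_\nu\eta,\eta(y)-E_\nu\eta\rangle$ is nonnegative definite. It has $\|u\|_\op\to1$, $\iint u^2=O(1)$ and $\|u\|_\infty+\|q_u\|_\infty=o(k)$, so it satisfies \eqref{B}. By \eqref{tr} and \eqref{den}, its diagonal terms sum to $o_*(np)$. Also $N\|E_\nu\eta\|=o(\sqrt{np})$. Proposition \ref{bdd} and Lemma \ref{gauss}(1) now give, for $a>0$,
\begin{equation}\label{num}
P_\nu\Big(\Big\|\sum_{i\le N}\eta(X_i)\Big\|^2\ge anp\Big)=e^{-ap/2+o(p)}.
\end{equation}

\emph{The two bounds.} Let $I_0=\{i\le n:F(X_i)\le t'\}$. As before, $n-|I_0|=o_*(p)$. By \eqref{tr} and the Cauchy--Schwarz inequality,
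\[
(W_n)_+^{1/2}\le D_n^{-1/2}\Big\|\sum_{i\in I_0}\xi(X_i)\Big\|+\big(C_1(n-|I_0|)\big)^{1/2}.
\]
Condition on $I_0$, and bound $D_n$ from below using only the indices in $I_0$. Then \eqref{den} and \eqref{num} give $P(W_n\ge p)\le e^{-p/(2\kappa)+o(p)}$.

Conversely, $W_n\ge D_n^{-1}\|\sum_{i\le n}\xi(X_i)\|^2-C_1$, and $|I_0|=n$ with probability $e^{-o(p)}$. Conditioning on this event, \eqref{den} and \eqref{num} give the matching lower bound.

\emph{Verification of \eqref{N}.} The Gram matrix $G=(h(X_i,X_j))_{i,j\le n}$ satisfies $\|G\|\ge D_n$. By \eqref{weak} and O'Brien's theorem for $g_1,\dots,g_m$, we have $\max_iG_{ii}=o_P(D_n)$. So $\|H_n\|/\|G\|\to1$ in probability, and $M(H_n)^2\le\|G\|\max_iG_{ii}=o_P(\|G\|^2)$. This is \eqref{N}. Since $\|H_n\|_F\le\operatorname{tr}G\le C_1\|G\|$, the sequence $\{r_n\}$ is tight.

\emph{The conditions of Ge, Sang and Shao.} Clearly \eqref{a1} implies \eqref{weak}. Put $\tau=\tau(t)$, $\bar\xi_l=\sqrt{\lambda_l}\bar g_l$ and $\tilde\xi_l=\xi_lI(F\le t)$. For fixed $l$ we have $P(|g_l|>z_{n,l})=o(1/k)$, and hence
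\[
E(\bar\xi_l-\tilde\xi_l)^2\le tP(|g_l|>z_{n,l})+\lambda_lz_{n,l}^2P(F>t)=o(\tau+E\bar\xi_l^2).
\]
Since $E\tilde\xi_l^2\le\tau$, it follows that $E\bar\xi_l^2=O(\tau)$ and that the left side is $o(\tau)$. So \eqref{a2} gives $\Sigma_{lj}(t)=o(\tau)$ for fixed $l\ne j$. Given $\eps>0$, \eqref{a1} provides $m'$ with $\sum_{l>m'}\Sigma_{ll}(t)\le\eps\tau$ for all $n$. Splitting off the first $m'$ coordinates,
\[
\|\Sigma(t)\|^{1/2}\le\big(\max_l\Sigma_{ll}(t)+o(\tau)\big)^{1/2}+(\eps\tau)^{1/2}.
\]
By \eqref{tr}, $\kappa(t_n)\to1$. \qed

\end{document}
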